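# The Loxton–van der Poorten Conjecture for Drinfeld Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be a Drinfeld $A$-module of generic characteristic and let $a,b\in A$ be multiplicatively independent. We determine all Laurent series which satisfy a linear difference equation for $\varphi_a$ and another one for $\varphi_b$. They are the polynomials, with rational functions as coefficients, in the logarithm of $\varphi$, its reciprocal and the Taylor coefficients of Anderson's generating function. Apart from these, solutions of the two kinds of equations are algebraically independent. Such results were known for the one-dimensional algebraic groups in characteristic zero.

## Introduction

### The Loxton–van der Poorten conjecture

A Mahler equation of base $m$ is a linear relation with polynomial coefficients between the series $f(z),f(z^m),f(z^{m^2}),\dots$. Loxton and van der Poorten [vdP] conjectured that, in characteristic zero, only rational functions satisfy Mahler equations in two multiplicatively independent bases. Adamczewski and Bell [AB] proved this.

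Schäfke and Singer [SS] gave a second proof, showing that a consistent pair of Mahler systems can be transformed into a pair with constant coefficients. They also treated two dilations of the additive group, a case going back to Bézivin and Boutabaa [BB]. Adamczewski, Dreyfus, Hardouin and Wibmer [ADHW] strengthened these results to algebraic independence.

De Shalit [dS1] replaced the underlying group by a complex elliptic curve, with multiplication by two coprime integers. Here the common solutions need not be elliptic functions: one has to adjoin the elliptic logarithm, its reciprocal and the Weierstrass zeta function. He considers algebraic independence in [dS2].

### Difference equations on Drinfeld modules

In positive characteristic the additive group has many commuting endomorphisms of degree greater than one, given by Drinfeld modules. Let $F$ be a global function field with constant field $\mathbb F_q$, let $A$ be the ring of elements regular away from a place $\infty$, and let $k\supset F$ be an algebraically closed field. Let $\varphi$ be a Drinfeld $A$-module over $k$ of any rank $r\ge1$, with exponential $e(w)=\sum e_iw^{q^i}$. We put $z=e(w)$, so that $w$ is the logarithm of $z$ and $k((z))=k((w))$.

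For non-constant $a\in A$, let $S_a$ be the set of all $f\in k((z))$ which satisfy an equation
$$p_0(z)f(z)+p_1(z)f(\varphi_a(z))+\dots+p_n(z)f(\varphi_{a^n}(z))=0$$
with $p_i\in k[z]$ not all zero. It is a ring, and we denote its fraction field by $\Omega_a$.

Some series lie in every $S_a$. Fix a non-constant $\theta\in A$. The generating function $\sum_i e_iw^{q^i}/(\theta^{q^i}-t)$ of Anderson [An] has at $t=\zeta\in k$ the Taylor coefficients
$$E_{\zeta,j}:=\sum_{i\ge0,\ \theta^{q^i}\ne\zeta}\frac{e_i\,w^{q^i}}{(\theta^{q^i}-\zeta)^j},\qquad j\ge1 .$$
We call
$$Q:=k(z)\big[\,w,\ w^{-1},\ E_{\zeta,j}\ :\ \zeta\in k,\ j\ge1\,\big]$$
the *Anderson ring* of $\varphi$ and denote its fraction field by $\Omega$. The ring $Q$ does not depend on $\theta$, and it contains the quasi-periodic functions of [Ge]. In contrast to the elliptic case, its transcendence degree is infinite.

### The Loxton–van der Poorten conjecture for Drinfeld modules

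We know of no earlier treatment of the problem in this setting. In the following statements, $a,b\in A\setminus\{0\}$ are multiplicatively independent. They need not be coprime.

**Theorem 1.** *We have $S_a\cap S_b=Q$. More generally, every element of $S_a$ which is algebraic over $\Omega_b$ lies in $Q$.*

**Corollary 2.** *If $f\in S_a\setminus Q$ and $g\in S_b\setminus Q$, then $f$ and $g$ are algebraically independent over $\Omega$, and hence over $k(z)$.*

The relations between any number of solutions are described by

**Theorem 3.** *The field $\Omega_a$ and the algebraic closure of $\Omega_b$ in $k((z))$ are linearly disjoint over $\Omega$.*

We also obtain a normal form for systems. Write $\sigma_a$ for the substitution $z\mapsto\varphi_a(z)$.

**Theorem 4.** *Let $B_a,B_b\in\mathrm{GL}_n(k(z))$ satisfy $\sigma_a(B_b)B_a=\sigma_b(B_a)B_b$. Then there is a $P\in\mathrm{GL}_n(Q)$ such that $\sigma_a(P)B_aP^{-1}$ and $\sigma_b(P)B_bP^{-1}$ are commuting matrices in $\mathrm{GL}_n(k)$.*

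### Sketch of the proof

The proofs in [SS] and [dS1] use complex analytic continuation, and [dS1] also uses Atiyah's classification of vector bundles. Our argument is algebraic and has three parts.

#### Translations

For a prime $\mathfrak p\mid a$, the rational $\mathfrak p$-adic Tate module $V$ of $\varphi$ acts by translations on the functions $e(\alpha w)$, $\alpha\in F$. Multiplication by $a$ contracts $V$, so the action lifts canonically to every linear system for $\varphi_a$. The lift of $\xi\in V$ is given by a matrix $C_\xi$ of rational functions. In general the degrees of these matrices are unbounded.

#### Criterion for being constant

If the degrees are bounded, the system becomes constant over $Q$ (Theorem 4.1.2). In this case $V$ acts through a Zariski dense subgroup of a vector group, and we identify the coordinates of that group with additive series in $Q$.

#### Degree estimate

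For a suitable $\mathfrak p$, there is a $\gamma=b^m/a^l$ with poles at both $\mathfrak p$ and $\infty$. A relation with solutions for $\varphi_b$ gives an inequality $\deg C_{\gamma\xi}\le\frac12\deg C_\xi+O(1)$. Since $\gamma^{-1}$ contracts $V$, this bounds the degrees. Controlling a cocycle by a second, commuting map is an idea familiar from the higher rank rigidity theory of Katok and Spatzier [KS].

### Limits of the method

We use the logarithm of $\varphi$ and the fact that $a$ is not a root of unity in $k$, so the proofs do not cover special characteristic. We also use that translations permute prime divisors freely, which fails for Anderson modules of higher dimension.

### Organization of the paper

Section 1 collects preliminaries. Section 2 introduces difference modules and describes $Q$ intrinsically. The action of $V$ is constructed in Section 3. Section 4 contains the criterion and Section 5 the degree estimate. In Section 6 we deduce the theorems and give two examples.

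## 1. Preliminaries

### 1.1. Notation and conventions

We keep the notation of the introduction and refer to [Go, Chapter 4] for Drinfeld modules.

- $p$ is the characteristic of $F$. For $0\ne c\in A$ we put $|c|:=\#(A/cA)$, so that $\deg\varphi_c(z)=|c|^r$. We extend $|\cdot|$ multiplicatively to $F^*$.
- For $\alpha\in F^*$, the automorphism $\sigma_\alpha$ of $k((w))$ sends $f(w)$ to $f(\alpha w)$. For $\alpha\in A$ it is the substitution $z\mapsto\varphi_\alpha(z)$.
- For $0\neq c\in A$ we put $z_c:=e(w/c)$ and $K_c:=k(z_c)$, and we set
$$K:=\bigcup_cK_c,\qquad R:=\bigcup_ck[z_c].$$
Every $\sigma_\alpha$ induces automorphisms of $K$ and $R$. As each $z_c$ is a uniformizer of $k((w))$, the extension $k((w))/K$ is separable.
- $\tau$ is the map $g\mapsto g^p$. Thus $k[\tau]g$ is the space of additive polynomials in $g$.
- For $K$-subspaces $Y,Y'\subset k((w))$, we write $YY'$ for the span of all products $yy'$, and $Y^n$ for the $n$-fold product.

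For non-constant $a\in A$, the eigenvalues $a^i$ of $\sigma_a$ on the monomials $w^i$ are distinct. Hence:

(1.1.1) *Every finite-dimensional $\sigma_a$-stable $k$-subspace of $k((w))$ lies in $k[w,w^{-1}]$.*

### 1.2. Heights

Let $\overline K$ be an algebraic closure of $K$, hence of $k(z)$. Let $h$ be the absolute logarithmic height on projective spaces over $\overline K$, normalized by $h(1:z)=1$; see [La, Chapter 3]. For a point with coprime coordinates in $k[z_c]$, it is their maximal degree divided by $|c|^r$.

For $x\in\overline K$ we put $h(x):=h(1:x)$. For a non-zero matrix or polynomial $G$, we let $h(G)$ be the height of the projective point formed by its coefficients, and $h^+(G)$ the height of this point with a coordinate $1$ appended. We use the following standard properties.

- **(H1)** $h(GG')\le h(G)+h(G')$ for a non-zero product of matrices, and likewise for $h^+$.
- **(H2)** For matrices over $K$ and $0\ne b\in A$, the map $\sigma_b$ multiplies $h$ and $h^+$ by $|b|^r$.
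- **(H3)** Let $\Psi\in\overline K[X_1,\dots,X_d,X]$ have degree at most $D$ in each variable. If $x$ is a root of the non-zero polynomial $\Psi(x_1,\dots,x_d,X)$, then $h(x)\le h(\Psi)+D\sum h(x_i)$. This follows from Gauss's lemma.
- **(H4)** If $x_0,\dots,x_{n+1}\in\mathbb P^n(\overline K)$ are in general position and $G\in\mathrm{GL}_{n+1}(\overline K)$, then $h(G)\le\kappa_n\sum_i(h(x_i)+h(Gx_i))$, with $\kappa_n$ depending only on $n$. This follows from Cramer's rule.

### 1.3. Additive functions

A polynomial is called *reduced* if it has degree less than $p$ in each variable. The next lemma is a form of Artin's theorem on additive characters.

**Lemma 1.3.1.** *Let $\chi_1,\dots,\chi_s$ be $k$-linearly independent homomorphisms from an abelian group to $(k,+)$. Then no non-zero reduced polynomial over $k$ vanishes on $\chi=(\chi_1,\dots,\chi_s)$.*

*Proof.* Let $\Psi$ be such a polynomial of minimal total degree $D$, with leading form $\Psi_D$. Clearly $D\ge1$. For each group element $\eta$, the reduced polynomial $\Psi(X+\chi(\eta))-\Psi(X)$ vanishes on $\chi$ and has smaller degree, so it is zero. Hence $\sum_i\chi_i(\eta)\,\partial_i\Psi_D=0$. The vectors $\chi(\eta)$ span $k^s$, so all $\partial_i\Psi_D$ vanish. This is impossible for a non-constant reduced polynomial. ∎

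**Theorem 1.3.2** ([Sp, Theorem 3.4.7]). *A commutative linear algebraic group over $k$ whose elements have order dividing $p$ is isomorphic to $\mathbb G_a^s\times(\mathbb Z/p\mathbb Z)^{s'}$ for some $s,s'\ge0$.*

## 2. Difference equations on Drinfeld modules

### 2.1. Difference modules

From now on, $a\in A$ is a fixed non-constant element.

**Definition 2.1.1.** An *$a$-module* is a finite-dimensional $K$-vector space $M$ with a $\sigma_a$-semilinear bijection $\Phi$. A morphism is a $K$-linear map commuting with $\Phi$.

We write a basis of $M$ as a column $\mathbf m$, and define matrices by $\Phi\mathbf m=B\mathbf m$ and $\Phi^l\mathbf m=B_{(l)}\mathbf m$. If $B$ has entries in $K_c$, then so has $B_{(l)}$ for all $l\ge0$.

**Lemma 2.1.2.** *The set $S_a$ is the union of all finite-dimensional $\sigma_a$-stable $K$-subspaces of $k((w))$. These are $a$-modules with $\Phi=\sigma_a$. In particular, $S_a$ is a $K$-algebra which is stable under all $\sigma_\alpha$.*

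*Proof.* Suppose that the $\sigma_a^if$ with $i\ge0$ satisfy a non-trivial linear relation over $K_c$. Solving for the highest term and using $\sigma_aK_c\subset K_c$, we see that they span a finite-dimensional space over $K_c$. Their spans over $k(z)$ and over $K$ are then finite-dimensional too. This proves both inclusions. Finally, an injective self-map of a finite-dimensional space which is semilinear for a field automorphism is bijective. ∎

### 2.2. The Anderson ring

Let $\mathcal D$ be the space of all additive series $\sum_{i\ge0}c_iw^{p^i}$. On $\mathcal D$ we have $\sigma_{\alpha+\beta}=\sigma_\alpha+\sigma_\beta$, with $\sigma_0:=0$. So $\mathcal D$ is a module over $k\otimes_{\mathbb F_p}A$, and $k[\tau]z$ is a submodule. We define
$$\mathcal A:=\{g\in\mathcal D:\ \rho(\sigma_\theta)g\in k[\tau]z\ \text{ for some }0\ne\rho\in k[t]\}.$$

**Proposition 2.2.1.**

1. *The space $\mathcal A$ is independent of $\theta$, is stable under $\tau$, and contains $w$ and all $z_c$.*
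2. *With $t$ acting as $\sigma_\theta$, the quotient $\mathcal A/k[\tau]w$ is a vector space over $k(t)$.*
3. *We have $Q=K[w^{-1},\mathcal A]$. This ring is $\sigma_a$-stable and contained in $S_a$.*

*Proof.* The ring $k\otimes_{\mathbb F_p}A$ is finite over $k\otimes_{\mathbb F_p}\mathbb F_p[\theta]$. So $g\in\mathcal A$ if and only if $g$ generates a finite-dimensional submodule of $\mathcal D/k[\tau]z$. This condition does not involve $\theta$. The rest of (1) follows from
$$\big((\sigma_\theta-\zeta)g\big)^p=(\sigma_\theta-\zeta^p)g^p,\qquad\sigma_\theta w=\theta w,\qquad\sigma_cz_c=z.$$

The operator $\rho(\sigma_\theta)$ multiplies $w^{p^i}$ by $\rho(\theta^{p^i})$, which is non-zero for almost all $i$. Hence $k[\tau]w$ is a torsion $k[t]$-module and $\mathcal D/k[\tau]w$ is a $k(t)$-vector space. The quotient $\mathcal A/k[\tau]w$ is the subspace spanned by the $z^{p^i}$. This proves (2).

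By partial fractions, this subspace is spanned over $k$ by the $z^{p^i}$ and the classes $(t-\zeta^{p^i})^{-j}z^{p^i}$. The latter are represented by $E_{\zeta,j}^{p^i}$. So $z$, $w$ and the $E_{\zeta,j}$ generate $\mathcal A$ over $k[\tau]$. Since $K_c=k(z)[z_c]$, we get $Q=K[w^{-1},\mathcal A]$. Taking $\theta=a$ shows that $\sigma_a\mathcal A\subset\mathcal A\subset S_a$, and (3) follows. ∎

## 3. Translations by torsion points

In Sections 3 and 4, $\mathfrak p$ is a fixed prime of $A$ dividing $a$.

### 3.1. The action on difference modules

Let $\Lambda:=\varphi[\mathfrak p^\infty]\subset k$ be the module of $\mathfrak p$-power torsion points. It is isomorphic to $(F_{\mathfrak p}/A_{\mathfrak p})^r$. We put
$$V:=\mathrm{Hom}_A(F,\Lambda)\cong F_{\mathfrak p}^r .$$
The map $V\to\Lambda$, $\xi\mapsto\xi(1/c)$, is surjective. Its kernels $V_c$ form a basis of open subgroups. For every $\xi\in V$ we have $a^l\xi\to0$ as $l\to\infty$.

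Each $\xi\in V$ defines a $k$-automorphism $T_\xi$ of $K$ by $T_\xi z_c:=z_c+\xi(1/c)$. These automorphisms preserve $R$ and all heights, and they satisfy
$$T_\xi\,\sigma_\alpha=\sigma_\alpha\,T_{\alpha\xi}\qquad(\alpha\in F^*).\tag{3.1.1}$$
Since $\Lambda$ is infinite, we have $K^V=k$.

**Proposition 3.1.1.** *On each $a$-module $M$ there is a unique action of $V$ by $T_\xi$-semilinear maps, again denoted by $T_\xi$, such that every vector has open stabilizer and $T_\xi\Phi=\Phi T_{a\xi}$. It is compatible with morphisms and tensor products.*

*Proof.* Choose a basis $\mathbf m$, and $c$ such that $B$ has entries in $K_c$. Let $T^0_\xi$ be the $T_\xi$-semilinear map fixing $\mathbf m$. For $\xi\in V_c$ it also fixes $\Phi\mathbf m$, so $T^0_\xi=\Phi T^0_{a\xi}\Phi^{-1}$ by (3.1.1). Therefore
$$T_\xi:=\Phi^l\,T^0_{a^l\xi}\,\Phi^{-l}$$
is independent of $l$ as soon as $a^l\xi\in V_c$. This defines an action with the required properties.

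For any such actions on two $a$-modules, a $K$-linear map between them commutes with $T_\xi$ for all $\xi$ near $0$. If it commutes with $\Phi$, the relation $T_\xi=\Phi^lT_{a^l\xi}\Phi^{-l}$ extends this to all $\xi$. This proves compatibility with morphisms and uniqueness. Uniqueness gives compatibility with tensor products. ∎

We define the *cocycle* of the basis $\mathbf m$ by $T_\xi\mathbf m=C_\xi\mathbf m$. Then $C_\xi=1$ for $\xi\in V_c$, and
$$C_\xi=T_\xi(B_{(l)})^{-1}B_{(l)}\quad\text{for all large }l,\tag{3.1.2}$$
$$\sigma_a^l(C_{a^l\xi})=T_\xi(B_{(l)})\,C_\xi\,B_{(l)}^{-1}\quad\text{for all }l\ge0,\tag{3.1.3}$$
$$C_{\xi+\eta}=T_\eta(C_\xi)\,C_\eta .\tag{3.1.4}$$
By (3.1.2), all $C_\xi$ have entries in the same field $K_c$. The basis $P\mathbf m$ has the cocycle $T_\xi(P)C_\xi P^{-1}$.

By Lemma 2.1.2 and Proposition 3.1.1, $V$ acts by ring automorphisms on $S_a$, on $Q$ and on $\Omega$. We call a vector *$V$-finite* if its orbit spans a finite-dimensional $k$-space.

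**Lemma 3.1.2.**

1. *For every $a$-module $M$, the space $M^V$ is finite-dimensional over $k$ and $\Phi$-stable.*
2. *We have $S_a^V=k[w,w^{-1}]$.*
3. *The $k$-span of the orbit of a non-zero $V$-finite vector contains a non-zero invariant vector.*

*Proof.* As $K^V=k$, invariant vectors which are independent over $k$ are independent over $K$. Together with $T_\xi\Phi=\Phi T_{a\xi}$, this gives (1). The element $w$ is invariant by (3.1.2), so (2) follows from (1) and (1.1.1). Assertion (3) holds because the $T_\xi$ commute and satisfy $(T_\xi-1)^p=0$. ∎

### 3.2. The action on the Anderson ring

We let $\sigma_a$ act on functions $\chi:V\to k$ by $(\sigma_a\chi)(\xi):=\chi(a\xi)$. For $x\in R$ we put $\bar x(\xi):=(T_\xi x)|_{w=0}$. The map $x\mapsto\bar x$ is a $\sigma_a$-equivariant ring homomorphism, and it is injective because $\Lambda$ is infinite. We use it to regard the functions on $V$ as an $R$-algebra.

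**Lemma 3.2.1.** *For $g\in\mathcal A$ and $\xi\in V$, the element $\chi_g(\xi):=T_\xi g-g$ lies in $k$. Moreover, $\Omega^V=k(w)$.*

*Proof.* Let $\sum_i\rho_i\sigma_a^ig=x\in k[\tau]z$ be a non-trivial relation. Applying $T_\xi-1$ gives
$$\sum_i\rho_i\,\sigma_a^i\big(\chi_g(a^i\xi)\big)=\bar x(\xi)\in k .$$
Solving for the lowest term, we see that $\chi_g(\xi)\in k$ provided that $\chi_g(a^i\xi)\in k$ for all $i\ge1$. Since $\chi_g(a^i\xi)=0$ for large $i$, the first assertion follows by descending induction.

Hence the ring $Q^{\rm fin}$ of $V$-finite elements of $Q$ contains $k[w^{-1},\mathcal A]$, and its fraction field is $\Omega$. For $f\in\Omega^V$, the space $\{g\in Q^{\rm fin}:gf\in Q^{\rm fin}\}$ is non-zero and $V$-stable. By Lemma 3.1.2 it contains a non-zero invariant, so $f$ is a quotient of elements of $k[w,w^{-1}]$. ∎

The function $\chi_g$ is additive and vanishes near $0$. The map $g\mapsto\chi_g$ is $k$-linear and $\sigma_a$-equivariant. It vanishes on $k[\tau]w$ and agrees with $x\mapsto\bar x$ on each $k[\tau]z_c$.

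**Proposition 3.2.2.** *Let $\chi:V\to k$ be additive and zero near $0$. Suppose that the functions $\sigma_a^i\chi$, $i\ge0$, are linearly dependent over $R$. Then $\chi=\chi_g$ for some $g\in\mathcal A$. If $\chi$ takes only finitely many values, then $\chi=0$.*

*Proof.* Take a relation with coefficients in $k[z_c]$. Every element of this ring is a reduced polynomial in $z_c,z_c^p,z_c^{p^2},\dots$. By Lemma 1.3.1, the functions $\sigma_a^i\chi$ and $\bar z_c^{\,p^j}$ are therefore linearly dependent over $k$. The latter alone are independent, so
$$\rho(\sigma_a)\chi=\bar x\qquad\text{for some }0\ne\rho\in k[t],\ x\in k[\tau]z_c .$$
The operator $\rho(\sigma_a)$ is injective on functions vanishing near $0$, by the descending induction used in Lemma 3.2.1. By Proposition 2.2.1 (2) there is a $g\in\mathcal A$ with $\rho(\sigma_a)g\equiv x$ modulo $k[\tau]w$. Then $\rho(\sigma_a)(\chi-\chi_g)=0$, hence $\chi=\chi_g$.

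If $\chi$ takes finitely many values, then so does the additive polynomial $x$ on the infinite set $\Lambda$. Thus $x=0$, and $\chi=0$ by injectivity. ∎

### 3.3. Algebraic solutions

**Proposition 3.3.1.** *If $L\subset k((w))$ is a finite $\sigma_a$-stable field extension of $K$, then $L=K$.*

*Proof.* The field $L$ is an $a$-module on which $V$ acts by field automorphisms. Choose a basis containing $1$, and $c$ such that the matrix $B$ and the multiplication table have entries in $K_c$. The $K_c$-span $L_c$ of the basis is a function field of one variable over $k$, and $V/V_c\cong\Lambda$ acts faithfully on it.

A curve of positive genus has no infinite group of automorphisms of exponent $p$, so $L_c$ is rational. Commuting elements of order $p$ in $\mathrm{PGL}_2(k)$ have the same unique fixed point. Hence $L_c=k(s)$, with $\Lambda$ acting on $s$ by translations.

Write $z_c=\psi(s)$. The set of finite poles of $\psi$ is stable under infinitely many translations, so $\psi$ is a polynomial. After shifting $s$, we may assume $\psi(0)=0$. Then $\psi(s+y)=\psi(s)+\psi(y)$ for infinitely many $y$, so $\psi$ is additive. It is separable because $k((w))/K_c$ is. Thus $L_c/K_c$ is Galois with group $\ker\psi$. Dividing by the subgroups of index $p$, we see that $L_c$ is generated by roots of equations $X^p-X=x$ with $x\in kz_c$.

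So $L/K$ is an elementary abelian $p$-extension. Put $\wp(X):=X^p-X$. By Artin–Schreier theory, $L$ corresponds to a finite $\sigma_a$-stable subgroup of $K/\wp(K)$ generated by such elements $x$. Some power $\sigma_a^j$ with $j\ge1$ acts trivially on it. Hence
$$\sigma_{a^j-1}\,x=\sigma_a^jx-x\in\wp(K).$$
As $\sigma_{a^j-1}$ is an automorphism of $K$, we get $x\in\wp(K)$. Therefore $L=K$. ∎

## 4. Criterion for being constant over the Anderson ring

**Definition 4.1.1.** An $a$-module is *bounded* if $h^+(C_\xi)$ is bounded on $V$, and *projectively bounded* if $h(C_\xi)$ is bounded on $V$.

By (H1), these conditions do not depend on the basis.

**Theorem 4.1.2.** *Let $M$ be a bounded $a$-module. Then there is a finite-dimensional $k$-subspace $M_0\subset(Q\otimes_KM)^V$, which is a sum of generalized eigenspaces of $\Phi$ on $(Q\otimes_KM)^V$, such that*
$$Q\otimes_kM_0\xrightarrow{\ \sim\ }Q\otimes_KM .$$

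*Proof.* We proceed in four steps:

1. We find a basis for which the $C_\xi$ are polynomial matrices of bounded degree.
2. We show that their coefficients, as functions of $\xi$, satisfy difference equations.
3. We deduce that $Q\otimes_KM$ is generated by invariant vectors.
4. We select $M_0$ among these.

**Step 1.** Take $\mathbf m$ and $c$ as in Subsection 3.1. The group $V/V_c=\Lambda$ acts on the $K_c$-span of $\mathbf m$, compatibly with its action on the $z_c$-line by translations. Let $\mathcal L$ be the $k[z_c]$-lattice spanned by $\mathbf m$, and $\mathcal L_y$ its localization at $y\in k$. As $M$ is bounded, there is a $\kappa$ such that $T_\lambda\mathcal L$ and $\mathcal L$ differ in at most $\kappa$ points, for every $\lambda\in\Lambda$.

We make $\mathcal L$ invariant by averaging, much as for almost invariant sets (compare [BPP]). Let $H\subset\Lambda$ be a finite subgroup. Transporting $\mathcal L_y$ by $H$ gives an $H$-invariant family of local lattices on the coset $y+H$. Let $n(y)$ be the number of points of the coset at which this family differs from $\mathcal L$. Then
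$$\sum_{y\in k}n(y)=\sum_{\lambda\in H}\#\{y':(T_\lambda\mathcal L)_{y'}\ne\mathcal L_{y'}\}\le\kappa\cdot\#H.$$
Choosing in each coset a $y$ with minimal $n(y)$, we obtain an $H$-invariant lattice $\mathcal L(H)$ which differs from $\mathcal L$ in at most $\kappa$ points.

Fix $H$ with $\#H>2\kappa$. For finite $H'\supset H$, the lattices $\mathcal L(H)$ and $\mathcal L(H')$ differ on an $H$-stable set of at most $2\kappa$ points, so they are equal. Since $\Lambda$ is the union of these $H'$, the lattice $\mathcal L(H)$ is $\Lambda$-invariant.

We replace $\mathbf m$ by a basis of this lattice. Then the $C_\xi$ lie in $\mathrm{GL}_n(k[z_c])$, where $n=\dim M$, and have bounded degree. In particular, the $V$-orbits of the basis vectors span a finite-dimensional $k$-space $W$.

**Step 2.** Every element of the $R$-span of $\mathbf m$ is $V$-finite. Conversely, take a $V$-finite vector with coordinates in $K_{c'}$, where $c\mid c'$. The finite poles of the vectors in its orbit form a finite set stable under translation by $\Lambda$, so there are none. Thus the $R$-span of $\mathbf m$ is the set of all $V$-finite vectors. This set is preserved by $\Phi$ and $\Phi^{-1}$, hence $B\in\mathrm{GL}_n(R)$.

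Put $U(\xi):=C_\xi|_{w=0}$, and let $\mathcal F$ be the $R$-module of functions on $V$ generated by $1$ and the entries of $U$. Evaluating (3.1.3) at $w=0$ gives
$$U(a\xi)=\bar B(\xi)\,U(\xi)\,\bar B(0)^{-1}.$$
So $\sigma_a\mathcal F\subset\mathcal F$. By (3.1.4) we have $T_\eta(C_\xi)C_\eta=T_\xi(C_\eta)C_\xi$, and therefore
$$C_\xi\big|_{z_c=\eta(1/c)}=\overline{C_\eta}(\xi)\,U(\xi)\,U(\eta)^{-1}.$$
For fixed $\eta$, the right-hand side has entries in $\mathcal F$ as a function of $\xi$. The $C_\xi$ have bounded degree and $\eta(1/c)$ takes infinitely many values. By interpolation, every coefficient of the polynomial matrix $C_\xi$ lies in $\mathcal F$. The matrix coefficients of the representation $\pi:V\to\mathrm{GL}(W)$ are $k$-linear combinations of these, so they lie in $\mathcal F$ too.

**Step 3.** Let $G$ be the Zariski closure of $\pi(V)$. It is commutative and killed by $p$, hence unipotent. So its coordinate ring is generated by the matrix coefficients. The restriction $\chi$ to $V$ of a regular function on $G$ therefore lies in some power $\mathcal F^j$. This is a finitely generated $\sigma_a$-stable $R$-module, so the $\sigma_a^i\chi$ are linearly dependent over $R$.

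Thus Proposition 3.2.2 applies to every homomorphism $G\to\mathbb G_a$. In particular, $G$ has no quotient of order $p$. By Theorem 1.3.2 we have $G\cong\mathbb G_a^s$, and the coordinates restrict on $V$ to $\chi_{g_1},\dots,\chi_{g_s}$ with $g_i\in\mathcal A$.

The tuple $(g_1,\dots,g_s)$ defines a point $\mathbf g\in G(Q)\subset\mathrm{GL}(Q\otimes_kW)$. Applying $T_\xi$ to its coordinates multiplies it by $\pi(\xi)$. Since $G$ is commutative, the vectors $\mathbf g^{-1}v$ with $v\in W$ are invariant under the diagonal action of $V$. They generate $Q\otimes_kW$, which maps equivariantly onto $Q\otimes_KM$. Hence $I:=(Q\otimes_KM)^V$ generates $Q\otimes_KM$ over $Q$.

**Step 4.** The space $Q\otimes_KM$ is a union of $a$-modules. By Lemma 3.1.2 (1), $I$ is the direct sum of the generalized eigenspaces $I_\lambda$ of $\Phi$, for $\lambda\in k^*$. Multiplication by $w$ maps $I_\lambda$ isomorphically onto $I_{a\lambda}$. Let $M_0$ be the sum of the $I_\lambda$ over a set of representatives of $k^*/a^{\mathbb Z}$. Then $I=k[w,w^{-1}]\otimes_kM_0$, so $M_0$ generates $Q\otimes_KM$.

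A $k$-basis of $M_0$ consists of invariant vectors of $\Omega\otimes_KM$ which are independent over $k(w)=\Omega^V$. They are therefore independent over $\Omega$, and form a basis of $Q\otimes_KM$. ∎

## 5. Good primes and degree estimates

From now on, $b\in A\setminus\{0\}$ is such that $a$ and $b$ are multiplicatively independent. We write $\Omega_b'$ for the algebraic closure of $\Omega_b$ in $k((w))$. It is stable under all $\sigma_\alpha$.

### 5.1. Good primes

**Definition 5.1.1.** A prime $\mathfrak p\mid a$ is *good* if
$$\frac{v_{\mathfrak p}(b)}{v_{\mathfrak p}(a)}<\frac{\log|b|}{\log|a|}.$$

**Lemma 5.1.2.** *There exists a good prime.*

*Proof.* Let $\lambda\in\mathbb Q$ be the right-hand side. If no prime is good, then $v_{\mathfrak p}(b)\ge\lambda v_{\mathfrak p}(a)$ for all primes of $A$. Summing with the weights $\log\#(A/\mathfrak p)$ gives $\log|b|$ on both sides, so equality holds throughout. Then a positive power of $b$ and a power of $a$ differ by an element of $A^*=\mathbb F_q^*$, contrary to their independence. ∎

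We fix a good prime and use it to define $V$. The symbol $O_m(1)$ denotes a quantity whose bound may depend on $m$ but not on $\xi$.

**Proposition 5.1.3.** *Let $C_\xi$ be the cocycle of an $a$-module, and let $\delta(\xi)$ be either $h(C_\xi)$ or $h^+(C_\xi)$. Suppose that there is a constant $\kappa$ such that*
$$|b|^{rm}\,\delta(b^m\xi)\le\kappa\,\delta(\xi)+O_m(1)\qquad\text{for all }m\ge1,\ \xi\in V.\tag{5.1.1}$$
*Then $\delta$ is bounded.*

*Proof.* By (3.1.3), (H1) and (H2), we have $\delta(\xi)\le|a|^{rl}\delta(a^l\xi)+O_l(1)$. Choose positive integers $l,m$ with $l/m$ strictly between the two sides of Definition 5.1.1. Then $\gamma:=b^m/a^l$ satisfies $v_{\mathfrak p}(\gamma)<0$ and $|\gamma|>1$. Replacing $(l,m)$ by a multiple, we may assume $|\gamma|^r\ge2\kappa$. With a constant $\kappa'\geq 0$ we get
$$\delta(\gamma\xi)\le|a|^{rl}\delta(b^m\xi)+O_l(1)\le\tfrac12\delta(\xi)+\kappa'.$$
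For each $\xi$ we have $\gamma^{-j}\xi\to0$, so $\delta(\gamma^{-j}\xi)=0$ for large $j$. Applying the inequality $j$ times gives $\delta(\xi)\le2\kappa'$. ∎

### 5.2. Projectively stable subspaces

**Definition 5.2.1.** A non-zero finite-dimensional $K$-subspace $Y\subset k((w))$ is *projectively stable* with *factor* $u\in k((w))^*$ if $\sigma_aY=uY$. We regard it as an $a$-module with $\Phi=u^{-1}\sigma_a$. We write $K\langle Y\rangle$ for the field generated over $K$ by the ratios of non-zero elements of $Y$.

If $Y$ and $Y'$ have factors $u$ and $u'$, then $YY'$ has factor $uu'$, and multiplication $Y\otimes_K Y'\to YY'$ is a morphism. The space $\sigma_bY$ has factor $\sigma_bu$.

It follows that $V$ acts by automorphisms on the bigraded domain $\bigoplus_{i,j\ge0}Y^iY'^j$. Hence it acts on the field $K\langle YY'\rangle$, which is the compositum of $K\langle Y\rangle$ and $K\langle Y'\rangle$. We have $T_\xi(y_1/y_2)=T_\xi y_1/T_\xi y_2$ whenever $y_1,y_2$ both lie in $Y$ or both lie in $Y'$.

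**Lemma 5.2.2.** *If $Y$ is projectively stable, then $K\langle Y\rangle$ is a regular extension of $K$.*

*Proof.* The extension is separable, finitely generated and $\sigma_a$-stable. The algebraic closure of $K$ in it is therefore finite over $K$ and $\sigma_a$-stable. It equals $K$ by Proposition 3.3.1. ∎

**Proposition 5.2.3.** *Let $Y$ be projectively stable and projectively bounded. Then $K\langle Y\rangle\subset\Omega$. If moreover $u=1$ and $1\in Y$, then $Y\subset Q$.*

*Proof.* Put $n:=\dim Y$ and $M:=Y^{\otimes n}\otimes(\det Y)^{-1}$. The cocycle $C_\xi^{\otimes n}/\det C_\xi$ of $M$ has $h^+\le n\,h(C_\xi)$, so $M$ is bounded.

After choosing a basis of $\det Y$, multiplication gives a $K$-linear map $\mu:M\to k((w))$ with image $Y^n$. It satisfies $\sigma_a\mu=u'\mu\Phi$ for some $u'\ne0$. Extend $\mu$ to a $Q$-linear map on $Q\otimes_KM$, and take $M_0$ as in Theorem 4.1.2.

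The non-zero finite-dimensional $k$-space $\mu(M_0)$ is stable under $u'^{-1}\sigma_a$. If $f_0$ is an eigenvector, then $f_0^{-1}\mu(M_0)$ is $\sigma_a$-stable, so it lies in $k[w,w^{-1}]$ by (1.1.1). Hence $Y^n\subset f_0Q$. Since $y_1/y_2=y_1y_2^{n-1}/y_2^n$, the first assertion follows.

In the second case, $V$ fixes $1$. For a basis containing $1$, every $C_\xi$ has an entry equal to $1$, so $Y$ itself is bounded. The image of the corresponding space $M_0$ under $Q\otimes_KY\to k((w))$ is $\sigma_a$-stable. It lies in $k[w,w^{-1}]$, and thus $Y\subset Q$. ∎

### 5.3. The degree estimate

**Theorem 5.3.1.** *Let $Y\subset\Omega_b'$ be projectively stable. Then $Y\cdot\sigma_bY\cdots\sigma_b^sY$ is projectively bounded for some $s\ge0$.*

*Proof.* We first choose $s$. We then find relations of bounded degree between the resulting space and its images under $\sigma_b^m$, and use them to verify (5.1.1).

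**Step 1.** Let $\mathbf y=(y_0,\dots,y_n)$ be a basis of $Y$. By Lemma 2.1.2, there are an integer $D_0$ and a finite-dimensional $\sigma_b$-stable $K$-space $N\subset S_b$ containing $1$, such that each $y_i/y_0$ is a root of a non-zero polynomial of degree at most $D_0$ with coefficients in $N$. The same then holds for $\sigma_b^m(y_i/y_0)$, for every $m\ge0$.

Hence the transcendence degree of $K\langle Y\cdots\sigma_b^sY\rangle$ over $K$ is bounded independently of $s$. Choose $s$ for which it is maximal. We replace $Y$ by $Y\cdots\sigma_b^sY$ and choose $\mathbf y$, $N$ and $D_0$ again. Now $K\langle\sigma_b^mY\rangle$ is algebraic over $K\langle Y\rangle$ for all $m\ge0$. We may assume $n\ge1$. Among the $y_i/y_0$ we fix a transcendence basis $\mathbf x=(x_1,\dots,x_d)$ of $K\langle Y\rangle$ over $K$.

**Step 2.** We claim that there is a $D$, independent of $m$, such that each $x=\sigma_b^m(y_i/y_0)$ satisfies
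$$\Psi_{m,i}(\mathbf x,x)=0\tag{5.3.1}$$
for a non-zero polynomial $\Psi_{m,i}$ over $K$ of degree at most $D$ in each variable.

Let $d'$ be the transcendence degree of $K(N)$ over $K$. Complete $\mathbf x$ by elements $\nu_1,\dots,\nu_{d'-d}\in N$ to a transcendence basis of $K(N,\mathbf x)$. Let $\ell$ be the product of the leading coefficients of the equations over $N$ for $x_1,\dots,x_d,x$.

Consider the $(D+1)^{d'+1}$ monomials in $\mathbf x$, $x$ and the $\nu_j$ with all exponents at most $D$. After multiplication by $\ell^D$, they become linear combinations of the monomials in $\mathbf x,x$ with exponents less than $D_0$, with coefficients in $N^{(d'+1)D}$. These combinations form a $K$-space of dimension at most
$$D_0^{d+1}\dim_KN^{(d'+1)D}=O(D^{d'}),$$
uniformly in $m$. So the monomials are linearly dependent for some $D$ independent of $m$. The $\nu_j$ are algebraically independent over $K(\mathbf x,x)$. Taking the coefficient of a suitable monomial in the $\nu_j$ gives (5.3.1).

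**Step 3.** Fix $m\ge1$ and put $Y':=\sigma_b^mY$ and $\mathbf y':=\sigma_b^m\mathbf y$. Let $C_\xi$ and $C'_\xi$ be the cocycles of $\mathbf y$ and $\mathbf y'$, and put $\delta(\xi):=h(C_\xi)$. By (3.1.1) and (3.1.2) we have $C'_\xi=\sigma_b^m(C_{b^m\xi})$. Hence
$$h(C'_\xi)=|b|^{rm}\delta(b^m\xi).\tag{5.3.2}$$
We estimate $h(C'_\xi)$ by evaluating at suitable points.

The variety $Z:=\operatorname{Spec}K[y_i/y_0,\,y_i'/y_0':1\le i\le n]$ is geometrically integral by Lemma 5.2.2, applied to $YY'$. The map $\mathbf x:Z\to\mathbb A^d$ is dominant and generically finite. Let $\Sigma$ be the set of $P\in Z(\overline K)$ such that $\mathbf x(P)\in k^d$ and all the polynomials $\Psi_{0,i}(\mathbf x(P),X)$ and $\Psi_{m,i}(\mathbf x(P),X)$ are non-zero. As $k$ is infinite, $\Sigma$ is Zariski dense in $Z_{\overline K}$. Constants have height $0$, so (H3) gives
$$h(\mathbf y(P))=O_m(1),\qquad h(\mathbf y'(P))=O_m(1),$$
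uniformly for $P\in\Sigma$.

Let $\xi\in V$. We apply the automorphism $T_\xi$ of $K\langle YY'\rangle$ to (5.3.1). This shows that $(C'_\xi\mathbf y')_i/(C'_\xi\mathbf y')_0$ is a root of the non-zero polynomial
$$(T_\xi\Psi_{m,i})(T_\xi\mathbf x,X).\tag{5.3.3}$$
Here $h(T_\xi\Psi_{m,i})=h(\Psi_{m,i})$, and each $T_\xi x_j$ is a ratio of two coordinates of $C_\xi\mathbf y$.

For all $P\in\Sigma$ outside a proper closed subset depending on $\xi$, these ratios are defined at $P$ and the polynomials (5.3.3) remain non-zero at $P$. For such $P$, (H1) gives $h((T_\xi x_j)(P))\le\delta(\xi)+O_m(1)$. Then (H3) gives
$$h\big(C'_\xi\,\mathbf y'(P)\big)\le ndD\,\delta(\xi)+O_m(1).$$

The $y'_i$ are linearly independent over $K$ and $Z$ is geometrically integral. So the image of $\mathbf y':Z_{\overline K}\to\mathbb P^n$ is irreducible and lies in no hyperplane. We can therefore choose $n+2$ points $P$ as above whose images are in general position. By (H4),
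$$h(C'_\xi)\le\kappa_n(n+2)\,ndD\,\delta(\xi)+O_m(1).$$
The coefficient of $\delta(\xi)$ does not depend on $m$. Together with (5.3.2) this is (5.1.1), and Proposition 5.1.3 finishes the proof. ∎

## 6. The Loxton–van der Poorten conjecture for Drinfeld modules

### 6.1. Common solutions and algebraic independence

*Proof of Theorem 1.* Proposition 2.2.1 gives $Q\subset S_a\cap S_b$. Conversely, let $f\in S_a\cap\Omega_b'$, and let $Y$ be the $K$-span of $1$ and the $\sigma_a^if$. It lies in $\Omega_b'$ and is projectively stable with factor $1$. By Theorem 5.3.1, some product $Y\cdots\sigma_b^sY$ is projectively bounded. This product has factor $1$ and contains $1$ and $f$. So $f\in Q$ by Proposition 5.2.3. ∎

*Proof of Corollary 2.* By Theorem 1, $f$ is transcendental over $\Omega_b\supset\Omega(g)$. By the same theorem with $a$ and $b$ exchanged, $g$ is transcendental over $\Omega$. ∎

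*Proof of Theorem 3.* Let $M\subset S_a$ be an $a$-module with $\Phi=\sigma_a$, and let $J$ be the kernel of the multiplication map $\Omega_b'\otimes_KM\to k((w))$. We first show that $J$ is defined over $\Omega$. We may assume $J\ne0$.

The subspace $J$ is stable under $\sigma_a\otimes\Phi$. So a generator of its top exterior power is multiplied by some $u\ne0$. Let $Y\subset\Omega_b'$ be the $K$-span of the Plücker coordinates of this generator with respect to a basis of $M$. As $\Phi$ is bijective, we get $\sigma_aY=uY$. By Theorem 5.3.1 and Proposition 5.2.3,
$$K\langle Y\rangle\subset K\langle Y\cdots\sigma_b^sY\rangle\subset\Omega$$
for some $s$. So the ratios of the Plücker coordinates lie in $\Omega$, as claimed.

Consequently $\Omega_b'\otimes_\Omega(\Omega M)\to k((w))$ is injective. By Lemma 2.1.2, the ring $\Omega S_a$ is the directed union of the spaces $\Omega M$. It is therefore linearly disjoint from $\Omega_b'$ over $\Omega$, and so is its fraction field $\Omega_a$. ∎

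### 6.2. Consistent systems

*Proof of Theorem 4.* On a $K$-space $M$ with basis $\mathbf m$, define a $\sigma_a$-semilinear map $\Phi$ and a $\sigma_b$-semilinear map $\Phi'$ by $\Phi\mathbf m=B_a\mathbf m$ and $\Phi'\mathbf m=B_b\mathbf m$. They are bijective, and they commute by assumption.

The maps $\Phi'T_{b\xi}\Phi'^{-1}$ satisfy the conditions of Proposition 3.1.1 for $(M,\Phi)$. By uniqueness, $T_\xi\Phi'=\Phi'T_{b\xi}$. In terms of matrices,
$$\sigma_b(C_{b\xi})=T_\xi(B_b)\,C_\xi\,B_b^{-1}.$$
Iterating and using (H1) and (H2), we obtain (5.1.1) for $\delta(\xi)=h^+(C_\xi)$ with $\kappa=1$. So $M$ is bounded.

Take $M_0$ as in Theorem 4.1.2. The map $\sigma_b\otimes\Phi'$ preserves $(Q\otimes_KM)^V$ and commutes with $\Phi$, so it preserves $M_0$. A $k$-basis of $M_0$ has the form $P\mathbf m$ with $P\in\mathrm{GL}_n(Q)$. In this basis the two commuting maps have the matrices $\sigma_a(P)B_aP^{-1}$ and $\sigma_b(P)B_bP^{-1}$, which therefore lie in $\mathrm{GL}_n(k)$. ∎

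### 6.3. Two examples

The first example shows that no finitely generated ring can replace $Q$ in Theorem 1.

**Proposition 6.3.1.** *The series $E_{\theta^n,1}$, for $n\ge2$ prime to $p$, are algebraically independent over $k$.*

*Proof.* We use Section 3 with $a=\theta$. Let $\chi_n$ be the function on $V$ attached to $E_{\theta^n,1}$. From $(\sigma_\theta-\theta^n)E_{\theta^n,1}=z$ we get
$$(\sigma_\theta-\theta^{np^i})\,\chi_n^{p^i}=\bar z^{\,p^i}.$$
For $0\ne x\in k[\tau]z$, the polynomial $(\sigma_\theta-\theta^{np^i})x$ has the same order at $z=0$ as $x$ and a larger degree. So it is not $z^{p^i}$.

Modulo the image of $k[\tau]z$, the $\chi_n^{p^i}$ are therefore non-zero eigenvectors with distinct eigenvalues. Hence they are linearly independent, and the $\chi_n$ are algebraically independent by Lemma 1.3.1. An algebraic relation between the series would give one between the $\chi_n$, on applying $T_\xi$ and setting $w=0$. ∎

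The second example gives series to which Corollary 2 applies. Let $\alpha\in k$ be a non-torsion point of $\varphi$. For non-constant $a\in A$, there is a unique $f_a\in1+zk[[z]]$ with
$$f_a(\varphi_a(z))=(1-z/\alpha)\,f_a(z).$$

**Proposition 6.3.2.** *The series $f_a$ does not lie in $Q$. Hence $f_a$ and $f_b$ are algebraically independent over $\Omega$ whenever $a$ and $b$ are multiplicatively independent.*

*Proof.* Suppose that $f_a\in Q$. Clearing denominators, we find a non-zero $V$-finite vector in $Kf_a$. By Lemma 3.1.2, the space $(Kf_a)^V$ is a $\sigma_a$-stable line. Hence $1-z/\alpha=\lambda\,\sigma_a(x)/x$ for some $\lambda\in k^*$, some $c$ and some $x\in K_c^*$. The divisor $\Delta$ of $x$ on the affine $z_c$-line satisfies
$$\varphi_a^*\Delta-\Delta=\varphi_c^*[\alpha].$$

The $A$-module $k$ modulo its torsion is an $F$-vector space. Say that $y\in k$ has *type* $i\in\mathbb Z$ if $\varphi_c(y)=a^i\cdot\alpha$ in this space. The right-hand side is non-zero and supported in type $0$, so $\Delta$ contains a point of some type. Let $i_0$ and $i_1$ be the smallest and the largest type occurring in $\Delta$. Then the left-hand side contains points of the two different types $i_0-1$ and $i_1$, a contradiction. ∎
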